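\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\Uone}{\mathrm{U}(1)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\renewcommand{\Sigma}{\varSigma}

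\begin{document}

\title[Isotopy and $1$-Isotopy of Ribbon Cobordisms]{Isotopic Ribbon Cobordisms That Are Not $1$-Isotopic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We construct infinitely many ribbon cobordisms in $S^3 \times [0,1]$, each with a single saddle, that are smoothly isotopic relative to the boundary but pairwise not $1$-isotopic relative to the incoming knot. This proves the relative form of a conjecture of Beliakova, De Renzi, and Faes. The cobordisms are distinguished by a degree built from loops of $\SU$-representations, which is preserved by all band moves but not by isotopies. We also prove that the quantum invariants obtained from banded unlink modules depend only on the boundary of a ribbon disk in $D^4$, so that none of them distinguishes the exotic disks of Hayden and Sundberg.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces without local maxima occupy a special place in $4$-dimensional topology. They include ribbon disks and ribbon concordances \cite{G81}, and they are the branch sets through which $4$-dimensional $2$-handlebodies cover $D^4$ \cite{BP11}. Two basic questions compare them with arbitrary smooth surfaces. The existence question asks whether maxima can be removed from a surface, and leads to the slice-ribbon conjecture. The uniqueness question asks whether maxima can be removed from an \textit{isotopy} between two surfaces that have none. It is the analogue, for surfaces, of the Andrews--Curtis conjecture for presentations and of Gompf's problem on handle decompositions \cite{G91}.

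Deformations that never create maxima are called \textit{$1$-isotopies}, after Bobtcheva and Piergallini \cite{BP11}. Beliakova, De Renzi, and Faes conjecture that $1$-isotopy is strictly finer than smooth equivalence \cite[Section~2.3]{BDF25}, and they define non-semisimple quantum invariants that could, a priori, see the difference. In this paper, we exhibit the difference for surfaces built on a fixed knot, using an invariant of another kind.

\subsection{\texorpdfstring{Relative $1$-isotopy}{Relative 1-isotopy}}

A \textit{ribbon cobordism} from a knot $K \subset S^3$ is obtained from $K \times [0,1]$ by adding disks and bands. Isotopies of surfaces can be decomposed into a short list of moves on such descriptions \cite{S01,KK08,HKM20}. Exactly one of these, the cap move, creates a maximum. Following \cite{BDF25}, a $1$-isotopy may use all the other moves, and it may also introduce $1$-handles and $2$-handles in the ambient manifold. As always for relative handle decompositions, the incoming boundary $K$ stays fixed. The outgoing boundary is free to move.

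The conjecture is stated in \cite{BDF25} for surfaces with empty incoming boundary. We do not settle that case. Our argument uses the fixed knot $K$ in an essential way, see Section~\ref{S:scope}.

\subsection{Loops of representations}

Every disk of a ribbon cobordism gives an unknown in $S^2$, and every band gives an equation in $S^2$. Solutions are extensions, over the exterior, of a given $\SU$-representation of the group of $K$. Counting solutions of such systems by a topological degree goes back to Gerstenhaber and Rothaus \cite{GR62}, and the use of $2$-spheres of meridians goes back to Lin \cite{L92}.

We consider instead a loop of representations \textit{none} of which extends. We fill this loop with a disk, over which the relations of the knot group are only required to hold up to homotopy, and we count solutions over the disk. These solutions need not be representations of the group of the exterior. This is what allows their number to depend on the handle decomposition.

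\subsection{Main results}

Our first result is the construction of the invariant. The terms used in the statement are defined in Sections~\ref{S:loops} and \ref{S:degree}.

\begin{introthm}[Theorem~\ref{T:invariance}]\label{T:A}
 If $\Sigma \subset S^3 \times [0,1]$ is an oriented ribbon cobordism of Euler characteristic $-1$ from a non-trivial knot $K$, and if $\rho$ is an untwisted loop of representations that is admissible for $\Sigma$, then
 \[
  \deg(\Sigma,\rho) \in \N
 \]
 is invariant under $1$-isotopy.
\end{introthm}

Our second and principal result shows that this number is not an isotopy invariant. Let $T$ be the $(2,5)$-torus knot, and let $-T$ be its mirror image with reversed orientation.

\begin{introthm}[Theorem~\ref{T:main}]\label{T:B}
 There exist infinitely many oriented ribbon cobordisms from $T \# (-T) \# (-T)$ to the split union of $-T$ and an unknot, each with one saddle and no other critical point, that are smoothly isotopic relative to the boundary and pairwise not $1$-isotopic.
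\end{introthm}

The exteriors of these cobordisms all carry the same relative handle decomposition, see Proposition~\ref{P:exterior}. Therefore, the obstruction belongs to the surfaces themselves. It cannot be read from the $2$-equivalence class of their exteriors, nor from the associated group presentations.

Our third result concerns the quantum invariant $J'_\calC$ that \cite[Section~4.6]{BDF25} associates with a banded unlink module $\calV$ in a unimodular ribbon category $\calC$. The problem of finding a module that distinguishes the exotic ribbon disks of Hayden and Sundberg \cite{HS24} is raised in \cite[Section~5.2]{BDF25}. There is no such module.

\begin{introthm}[Theorem~\ref{T:quantum}]\label{T:C}
 If all components of an oriented ribbon surface $\Sigma \subset D^4$ are disks, then, for every banded unlink module $\calV$, the invariant $J'_\calC(D^4,\Sigma)$ equals the renormalized Reshetikhin--Turaev invariant of the $0$-framed link $\partial \Sigma$ labeled by $\calV$.
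\end{introthm}

An equality of this kind is observed in \cite[Section~5.3]{BDF25} for certain modules over Frobenius algebras of the form $X \otimes X^*$. Theorem~\ref{T:C} says that, for disks, it is forced by the axioms.

\section{Topological preliminaries}\label{S:topological}

In this section, we set up band moves over a knot, and we prove a lemma that will produce our isotopies. Manifolds and embeddings are smooth, and links and surfaces are oriented. We write $S^3 = \R^3 \cup \{ \infty \}$ and use $\infty$ as a base point. By general position, all diagrams and moves avoid it.

\subsection{Banded unlinks over a knot}

\begin{definition}
 A \textit{banded unlink over a knot $K$} consists of a Kirby link $L = L_1 \cup L_2$, an oriented link $U$, and a finite set $B$ of disjoint bands, such that:
 \begin{itemize}
  \item $K$, $L$, and $U$ are pairwise disjoint;
  \item the union of the dotted link $L_1$ with $U$ is an unlink, contained in a ball that misses $K$;
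  \item the bands are attached to $K \cup U$ compatibly with orientations, and are otherwise disjoint from $K \cup L \cup U$.
 \end{itemize}
\end{definition}

The Kirby link describes a $4$-manifold $W$ obtained by adding $1$-handles and $2$-handles to $S^3 \times [0,1]$. The \textit{ribbon cobordism} $\Sigma \subset W$ is obtained from $K \times [0,1]$ by adding a disk for every component of $U$, and then the bands. We will only need the case $\chi(W) = 0$ and $\chi(\Sigma) = -1$, that is,
\begin{equation}\label{E:count}
 |L_2| = |L_1|, \qquad |B| = |U| + 1.
\end{equation}

\begin{definition}\label{D:moves}
 A \textit{band move} is one of the following operations:
 \begin{enumerate}[label=(M\arabic*)]
  \item\label{M1} an ambient isotopy that preserves $K$ setwise at all times;
  \item\label{M2} creation or removal of a small component of $U$, together with a short band joining it to $K \cup U$ (a \textit{cup move});
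  \item\label{M3} creation or removal of an undotted component together with a dotted meridian;
  \item\label{M4} a slide of a band over another band;
  \item\label{M5} a slide of a band, or of an undotted component, over another undotted component;
  \item\label{M6} a swim of a band, or of an undotted component, through another band.
 \end{enumerate}
 Two ribbon cobordisms from $K$ are \textit{$1$-isotopic} if their banded unlinks are related by finitely many band moves.
\end{definition}

These are the moves of \cite[Section~2.4]{BDF25}, where they are shown to generate $1$-isotopy when the incoming boundary is empty. All of them preserve Equation~\eqref{E:count}.

\subsection{Knotted arcs and punctures}\label{S:punctures}

A \textit{relative isotopy} is an ambient isotopy of $S^3 \times [0,1]$ that fixes $S^3 \times \{ 0 \}$ pointwise. We will use two operations on properly embedded surfaces.

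First, let $a \subset \Sigma$ be an embedded arc from level $0$ to level $1$, and let $J$ be a knot. Identify a neighborhood of $a$ in the pair $(S^3 \times [0,1],\Sigma)$ with $(D^3,D^1) \times a$, and replace $D^1$ by a knotted arc whose closure is $J$. We denote the result by $\Sigma \#_a J$. The identification at level $0$ will always be kept fixed. Since the other end of $a$ is free, any two extensions of it are isotopic. Hence a relative isotopy of the pair $(\Sigma,a)$ induces one of $\Sigma \#_a J$.

Next, let $\gamma$ be an arc from an interior point $x$ of a surface $C$ to level $1$, otherwise disjoint from $C$. We denote by $C_\gamma$ the surface obtained by removing a small disk around $x$ and attaching a thin tube along $\gamma$. For the same reason as before, if $a \subset C \smallsetminus \{ x \}$ is an arc, then a relative isotopy of $(C,\gamma,a)$ induces one of $(C_\gamma,a)$.

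\begin{lemma}\label{L:drag}
 Let $C$ be a concordance from a knot $R$ to the unknot $O$, and let $\gamma$ be as above. Let $a \subset C \smallsetminus \{ x \}$ be an arc from $R$ to $O$, and let $\delta_R$ be a Dehn twist in a collar of $R$ in $C$. Then $(C_\gamma,a)$ and $(C_\gamma,\delta_R^n(a))$ are relatively isotopic for every $n \in \Z$.
\end{lemma}

\begin{proof}
 Choose a tubular neighborhood $C \times D^2$ whose trivialization extends the Seifert framing of $O$, and which meets $\gamma$ in the radius $\{ x \} \times [0,1]$. Let $p_s$, for $s \in [0,1]$, be an isotopy of $C$ relative to its boundary that drags $x$ around the core $n$ times. If the direction is suitably chosen, then $p_1$ is isotopic, relative to $\partial C \cup \{ x \}$, to $\delta_R^n \delta_O^{-n}$, where $\delta_O$ is the Dehn twist in a collar of $O$. Extend $p_s$ to an ambient isotopy by
 \[
  f_s(c,w) = (p_{s \xi(|w|)}(c),w),
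 \]
 where $\xi : [0,1] \to [0,1]$ equals $1$ on $[0,\frac{1}{2}]$ and $0$ near $1$.

 The arc $f_1(\gamma)$ differs from $\gamma$ only where $\frac{1}{2} \leqslant |w| \leqslant 1$, and there it runs $n$ times around a push-off of the core of $C$. This push-off is freely homotopic, in the exterior of $C$, to the Seifert longitude of $O$. It is therefore null-homotopic. Thus $f_1(\gamma)$ and $\gamma$ are homotopic, relative to their endpoints, in the exterior of $C$. Homotopic arcs in a $4$-manifold are isotopic, so a further isotopy, supported away from $C$, takes $f_1(\gamma)$ back to $\gamma$.

 This shows that $(C,\gamma,a)$ is relatively isotopic to $(C,\gamma,\delta_R^n \delta_O^{-n}(a))$. Finally, we remove $\delta_O^{-n}$ by rotating $O$ along itself near level $1$, away from $\gamma$.
\end{proof}

\section{Algebraic preliminaries}\label{S:algebraic}

In this section, we translate band moves into algebra. We fix a non-trivial knot $K$, and we denote its group by $\pi$.

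\subsection{Quandles and relations}

Given a banded unlink over $K$, let $G$ be the fundamental group of the exterior of $K \cup L_1 \cup U$. Let $Q$ be the set of homotopy classes of paths in this exterior that start at $\infty$ and end on the boundary torus of a component of $K \cup U$, where the endpoint may move on the torus. This is a union of orbits of the link quandle of Joyce and Matveev \cite{J82,M82}. The group $G$ acts on $Q$ from the left. Orbits correspond to components of $K \cup U$, and stabilizers are peripheral subgroups. Every $q \in Q$ determines a positive meridian $\mu(q) \in G$, and $\mu(hq) = h \mu(q) h^{-1}$.

We write $Q_K$ for the analogous set defined by $K$ alone. We fix $o \in Q_K$, with meridian $m$, Seifert longitude $\ell$, and stabilizer $P = \langle m,\ell \rangle$. Forgetting $L_1 \cup U$ gives compatible projections $G \to \pi$ and $Q \to Q_K$, both denoted $\mathrm{pr}$.

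An undotted component determines an element $r \in G$, up to conjugation and inversion. A band determines a pair $(q,q') \in Q \times Q$, up to exchange and to the diagonal action of $G$. This pair is obtained by following a path from $\infty$ to the center of the band, and then either half of its core. We call these elements and pairs the \textit{relations} of the diagram. The \textit{relator} of $r$ is $r$ itself, and the \textit{relator} of $(q,q')$ is $\mu(q)^{-1} \mu(q')$. The latter is represented by the attaching circle of the $2$-handle that the band contributes to the exterior, see \cite[Section~6.2]{GS99}.

\begin{lemma}\label{L:moves}
 For suitable representatives of the relations, band moves act as follows.
 \begin{enumerate}
  \item Move \ref{M1} induces an isomorphism of pairs $(G,Q)$ that commutes with $\mathrm{pr}$ and matches the relations.
  \item Move \ref{M2} adds the orbit of a new element $y$, replaces $G$ by $G * \langle \mu(y) \rangle$, and adds a relation $(y,q)$ with $q \in Q$.
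  \item Move \ref{M3} replaces $G$ by $G * \langle x \rangle$, and adds a relation $xh$ with $h \in G$.
  \item Move \ref{M4} replaces two relations $(q,q'), (p,q)$ by $(q,q'), (p,q')$.
  \item Moves \ref{M5} and \ref{M6} replace a relation $(p,p')$ by $(p,r^{\pm 1}p')$, or a relation $r'$ by $r^{\pm 1}r'$, where $r$ is the relator of a different relation.
 \end{enumerate}
\end{lemma}

\begin{proof}
 An isotopy that preserves $K$ and $\infty$ acts trivially on $\pi$ and $Q_K$, which gives the first point. In the next two points, the new component of $U$ or $L_1$ lies in a small ball that is met only by the new band or undotted component, and van Kampen's theorem applies. In a band slide, the end of one core is prolonged along a parallel copy of the other core. In the remaining moves, a core or an undotted component is band-summed with a circle representing the relator of another relation.
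\end{proof}

\subsection{Frames}

\begin{definition}
 A \textit{frame} of a banded unlink over $K$ consists of:
 \begin{itemize}
  \item a homomorphic section $s : \pi \to G$ of $\mathrm{pr}$;
  \item an element $q_0 \in Q$ with $\mathrm{pr}(q_0) = o$, meridian $s(m)$, and stabilizer $s(P)$;
  \item an element $y_i \in Q$ in the orbit of the $i$th component of $U$, for every $i$;
  \item elements $x_1, \ldots, x_{|L_1|} \in G$;
 \end{itemize}
 such that $G$ is the free product of $s(\pi)$ and of a free group with basis $\{ \mu(y_i), x_j \}$.
\end{definition}

A ball containing the unlink $L_1 \cup U$ and missing $K$ provides a frame. The stabilizer of $y_i$ is $\langle \mu(y_i) \rangle$, because the longitudes of $U$ are trivial in $G$. The following lemma is proved in Appendix~\ref{A:frames}.

\begin{lemma}\label{L:frames}
 Given two frames, with sections $s,s'$ and distinguished elements $q_0,q'_0$, there exists $h \in G$ such that $s' = h s h^{-1}$ and $q'_0 = h q_0$.
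\end{lemma}

\subsection{Loops of representations}\label{S:loops}

We identify $\SU$ with the unit quaternions and $S^2$ with the imaginary unit quaternions. The group $\SU$ acts on $S^2$ by conjugation, denoted $g \cdot v$, and the stabilizer of $\bi$ is $\Uone = \{ e^{\vartheta \bi} \}$.

A \textit{loop of representations} is a continuous family of homomorphisms $\rho_t : \pi \to \SU$, for $t \in S^1$, such that
\[
 \rho_t(m) = e^{\vartheta(t) \bi}
\]
for some continuous function $\vartheta : S^1 \to (0,\pi)$. If $h \in \pi$ commutes with $m$, then $t \mapsto \rho_t(h)$ is a loop in $\Uone$, and we denote its winding number by $w_\rho(h)$. The loop $\rho$ is \textit{untwisted} if
\[
 w_\rho(\ell) = 0.
\]

For a compact manifold $M$ and a space $Y$, let $\langle M,Y \rangle$ be the set of continuous maps $M \to Y$ modulo homotopy relative to $\partial M$. Every class has a well-defined restriction to $\partial M$. Pointwise operations make $\langle M,\SU \rangle$ into a group acting on $\langle M,S^2 \rangle$. Since $\SU$ is $2$-connected, every loop in $\SU$ extends over $D^2$, uniquely up to homotopy relative to $S^1$. Therefore, $\rho$ extends to a unique homomorphism
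\[
 \bar{\rho} : \pi \to \langle D^2,\SU \rangle.
\]
We also extend $\vartheta$ to a map $\vartheta : D^2 \to (0,\pi)$, again uniquely up to relative homotopy. Then $\bar{\rho}(m)$ is represented by $e^{\vartheta \bi}$. If $\rho$ is untwisted, then $\bar{\rho}(\ell)$ is also represented by a map with values in $\Uone$, so that $\bar{\rho}(P)$ fixes the class of the constant map $\bi$.

\section{\texorpdfstring{A $1$-isotopy invariant}{A 1-isotopy invariant}}\label{S:invariant}

In this section, we fix an untwisted loop $\rho$, and we consider banded unlinks over $K$ that satisfy Equation~\eqref{E:count}.

\subsection{The degree}\label{S:degree}

Choose a frame, and set
\[
 M = D^2 \times (S^2)^{|U|} \times \SU^{|L_1|},
\]
with coordinates $(z,v_i,g_j)$. We regard maps defined on $D^2$ as maps defined on $M$. There is a unique homomorphism $\hol : G \to \langle M,\SU \rangle$ such that
\[
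 \hol \circ s = \bar{\rho}, \qquad \hol(\mu(y_i)) = e^{\vartheta v_i}, \qquad \hol(x_j) = g_j.
\]
There is also a unique $\hol$-equivariant map $\col : Q \to \langle M,S^2 \rangle$ such that
\[
 \col(q_0) = \bi, \qquad \col(y_i) = v_i.
\]
Indeed, the stabilizer of $y_i$ fixes the class of $v_i$, and the stabilizer of $q_0$ fixes the class of $\bi$ because $\rho$ is untwisted. For every $q \in Q$ we have
\begin{equation}\label{E:meridian}
 \hol(\mu(q)) = e^{\vartheta \col(q)},
\end{equation}
since both sides are equivariant and they agree on $q_0$ and on every $y_i$.

Let $\Delta \subset S^2 \times S^2$ be the diagonal, and consider the connected orientable manifolds
\[
 Z = \Delta^{|B|} \times \{ 1 \} \subset N = (S^2 \times S^2)^{|B|} \times \SU^{|L_2|}.
\]
By Equation~\eqref{E:count}, the codimension of $Z$ equals the dimension of $M$. Choose representatives of the relations. They define a class
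\[
 F \in \langle M,N \rangle
\]
with one component $(\col(q),\col(q'))$ for every band, and one component $\hol(r)$ for every undotted component.

\begin{definition}
 The loop $\rho$ is \textit{admissible} for $\Sigma$ if $F(\partial M)$ is disjoint from $Z$. In this case, the \textit{degree} $\deg(\Sigma,\rho)$ is the absolute value of the algebraic intersection number of $F$ with $Z$.
\end{definition}

In other words, the degree is obtained by pulling back a generator of $H^{\dim M}(N,N \smallsetminus Z) \cong \Z$ and evaluating it on $[M,\partial M]$.

\subsection{Invariance}

\begin{theorem}\label{T:invariance}
 Admissibility and degree are independent of the frame and of the representatives of the relations, and they are preserved by all band moves.
\end{theorem}

\begin{proof}
 We will use the following remark twice. Let $\Theta_u$, for $u \in M$, be a continuous family of diffeomorphisms of $N$ with $\Theta_u(Z) = Z$, and set $F'(u) = \Theta_u(F(u))$. Then $F$ and $F'$ meet $Z$ at the same points of $\partial M$. When there are no such points, their intersection numbers with $Z$ agree up to sign. Indeed, $\Theta$ defines a homeomorphism of the pair $(M \times N, M \times (N \smallsetminus Z))$ that takes the graph of $F$ to the graph of $F'$, and the cohomology of this pair in degree $\dim M$ is infinite cyclic.

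 \textit{Representatives.} Reordering the relations, exchanging the entries of a pair, and inverting an element are induced by diffeomorphisms of $(N,Z)$. Acting on a relation by $h \in G$ is induced by a family of such diffeomorphisms, defined by a representative of $\hol(h)$. So the remark applies.

 \textit{Frames.} Acting on a frame by $h \in G$ has the same effect on $F$ as acting on all relations by $h^{-1}$. By Lemma~\ref{L:frames}, it is therefore enough to compare frames $(s,q_0,y_i,x_j)$ and $(s,q_0,y'_i,x'_j)$. We use primes for the maps associated with the second one. Choose representatives, and define
 \[
  \Phi = (z,\col(y'_i),\hol(x'_j)) : (M,\partial M) \to (M,\partial M).
 \]
 We claim that
 \[
  \hol'(h) \circ \Phi = \hol(h), \qquad \col'(q) \circ \Phi = \col(q)
 \]
 for all $h \in G$ and $q \in Q$. The first identity holds on $s(\pi)$ because $\Phi$ preserves $z$, on $x'_j$ by definition, and on $\mu(y'_i)$ by Equation~\eqref{E:meridian}. Hence it holds on $G$. The second one holds on $q_0$ and $y'_i$, hence on $Q$ by equivariance. It follows that $F = F' \circ \Phi$ in $\langle M,N \rangle$. Exchanging the two frames yields a map $\Phi'$, and the same identities show that $\Phi$ and $\Phi'$ restrict to mutually inverse homeomorphisms of $\partial M$. Thus $\Phi$ has degree $\pm 1$, and both admissibility and degree are unchanged.

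 \textit{Isotopies.} By Lemma~\ref{L:moves}, move \ref{M1} takes a frame to a frame, and with these choices $F$ does not change.

 \textit{Cup moves and canceling pairs.} Complete a frame of the smaller diagram by the new element $y$ or $x$ of Lemma~\ref{L:moves}. Then $M$ is replaced by $M \times S^2$ or by $M \times \SU$. The old components of $F$ do not depend on the new variable, and there is one new component, which is
 \[
  (v,\col(q)) \qquad \text{or} \qquad g \hol(h).
 \]
 The new equation has exactly one solution over every point of $M$, so admissibility is unchanged. After smooth approximation, it cuts out transversely the graph of a map defined on $M$. On this graph, the remaining components restrict to the old map $F$. So the degree is unchanged.

 \textit{Band slides.} The two relations involved in \ref{M4} are obtained by composing the same map $(\col(q),\col(q'),\col(p)) : M \to (S^2)^3$ with
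 \[
  (v,v',v'') \mapsto ((v,v'),(v'',v)) \qquad \text{or} \qquad (v,v',v'') \mapsto ((v,v'),(v'',v')).
 \]
 Both maps are transverse to $\Delta \times \Delta$. In both cases the preimage is the small diagonal of $(S^2)^3$, which is connected. So the two pullbacks of the Thom class agree up to sign, and admissibility and degree are unchanged.

 \textit{Remaining slides and swims.} By Lemma~\ref{L:moves}, one coordinate of $F$ is acted upon by $\hol(r)^{\pm 1}$, where $r$ is the relator of a different relation. If that relation comes from an undotted component, then $\hol(r)$ is itself a component of $F$. If it is a pair $(q,q')$, then Equation~\eqref{E:meridian} gives
 \[
  \hol(r) = e^{-\vartheta \col(q)} e^{\vartheta \col(q')}.
 \]
 In either case, $\hol(r)$ is represented by a function of $z$ and of an unmodified component of $F$, and this function equals $1$ wherever that component satisfies its equation. The move is therefore induced by a family of diffeomorphisms of $(N,Z)$, and the initial remark applies.
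\end{proof}

\section{Computations and examples}\label{S:examples}

In this section, we construct a family of isotopic cobordisms and compute their degrees. Then we turn to quantum invariants.

\subsection{Twisting the ends of a band}\label{S:twist}

Let $R$ be a knot, and let $\beta$ be a band whose surgery turns $R$ into a $2$-component unlink $O \cup O'$. Let $V = \R/\Z \times D^2$ be a Seifert-framed tubular neighborhood of $R$ that meets the core of $\beta$ in two radii. With $\xi$ as in the proof of Lemma~\ref{L:drag}, the formula
\[
 \varphi_s(x,w) = (x + s \xi(|w|),w)
\]
defines a flow on $S^3$ that is supported in $V$ and preserves $R$. For $n \in \Z$, the diffeomorphism $\varphi_n$ is the identity both outside $V$ and on the inner solid torus $|w| \leqslant \frac{1}{2}$. It is the rolling deformation of Fox and Litherland \cite{L79}.

Choose a point $p$ of $R \cap O$ away from $\beta$. Tie a knot $J$ into $R$, inside a small ball around $p$ contained in the inner solid torus, and let
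\[
 K = R \# J
\]
be the result. Then $\varphi_n$ fixes $K$ pointwise. We denote by $\Sigma_n$ the ribbon co\-bor\-dism from $K$ defined by the single band $\varphi_n(\beta)$. Its outgoing boundary is the split union of $J$ and an unknot.

\begin{proposition}\label{P:isotopic}
 All the cobordisms $\Sigma_n$ are relatively isotopic.
\end{proposition}

\begin{proof}
 Let $S_n$ be the cobordism from $R$ defined by $\varphi_n(\beta)$, and let $a = \{ p \} \times [0,1]$. Then $\Sigma_n = S_n \#_a J$.

 Let $\kappa : [0,1] \to [0,1]$ vanish near $0$ and equal $1$ from some level below the saddle onward. The relative isotopy
 \[
  (u,t) \mapsto (\varphi_{-sn\kappa(t)}(u),t), \qquad s \in [0,1],
 \]
 takes $S_n$ to $S_0$. It takes $a$ to an arc that spirals $n$ times in a collar of $R$, that is, to $\delta_R^{\pm n}(a)$.

 Cap off the component $O'$ of $S_0$, just above the saddle, by a disk disjoint from $O$. This gives a concordance $C$ from $R$ to $O$. If $\gamma$ is the vertical arc above the center of the disk, then $(S_0,\delta_R^k(a))$ is relatively isotopic to $(C_\gamma,\delta_R^k(a))$ for every $k$. By Lemma~\ref{L:drag}, the pairs $(S_n,a)$ and $(S_0,a)$ are relatively isotopic. Hence so are $\Sigma_n$ and $\Sigma_0$.
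\end{proof}

\begin{proposition}\label{P:exterior}
 The exterior of $\Sigma_n$ is obtained from the product of the exterior of $K$ with $[0,1]$ by attaching one $2$-handle, along a framed knot whose isotopy class does not depend on $n$.
\end{proposition}

\begin{proof}
 For $n = 0$, the attaching circle consists of two parallel copies of the core of $\beta$, joined by a meridian of $K$ at each end. Enlarge these two meridians radially until they lie outside $V$. This is an isotopy in the exterior of $K$, and the resulting framed knot is fixed by $\varphi_n$. The image of this isotopy under $\varphi_n$ takes the attaching circle for $\Sigma_n$ to the same framed knot.
\end{proof}

The group $\pi$ is the product of the groups $\pi_R$ and $\pi_J$ of the two summands, amalgamated along the meridian. Here $\pi_R$ is the fundamental group of the complement of $V$, and we take for $o$ a path that enters $V$ once, radially, next to the ball around $p$. We have $\ell = \ell_R \ell_J$, where both longitudes $\ell_R$ and $\ell_J$ commute with $m$.

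\begin{proposition}\label{P:computation}
 If $\rho$ is untwisted and admissible for $\Sigma_0$, then it is admissible for every $\Sigma_n$, and there exists $d \in \Z$ such that
 \[
  \deg(\Sigma_n,\rho) = |d + 2 n w_\rho(\ell_R)|
 \]
 for every $n \in \Z$.
\end{proposition}

\begin{proof}
 Each half of the core of $\beta$ enters $V$ along a radius. This radius can be slid to the one used by $o$ without meeting the ball around $p$. So the relation of $\beta$ is $(ho,h'o)$ for some $h,h' \in \pi_R$. The diffeomorphism $\varphi_1$ fixes $\pi_R$ and takes $o$ to $\ell_R^\varepsilon o$ for some sign $\varepsilon$. The relation of $\varphi_n(\beta)$ is therefore
 \[
  (h \ell_R^{\varepsilon n} o, h' \ell_R^{\varepsilon n} o).
 \]

 Here $M = D^2$. Let $A,A',\Lambda : D^2 \to \SU$ represent $\bar{\rho}(h)$, $\bar{\rho}(h')$, and $\bar{\rho}(\ell_R^\varepsilon)$. The map $F_n$ associated with $\Sigma_n$ is the composition of the graph of $\alpha_n = \Lambda^n \cdot \bi$ with
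 \[
  \Psi : D^2 \times S^2 \to S^2 \times S^2, \qquad \Psi(z,v) = (A(z) \cdot v, A'(z) \cdot v).
 \]
 Since $\Lambda(S^1) \subset \Uone$, the map $\alpha_n$ is constant with value $\bi$ on $S^1$. So the restriction of $F_n$ to $S^1$ does not depend on $n$, which proves admissibility.

 The connecting homomorphism $\pi_2(S^2) \to \pi_1(\Uone)$ of the Hopf fibration is an isomorphism. Hence $\alpha_n : D^2/S^1 \to S^2$ has degree $\eta n w_\rho(\ell_R)$, for a sign $\eta$ that does not depend on $n$. In $H_2(D^2 \times S^2, S^1 \times \{ \bi \})$, the graphs of $\alpha_n$ and $\alpha_0$ thus differ by this multiple of a fiber $\{ z \} \times S^2$. The map $\Psi$ sends a fiber to the graph of a rotation of $S^2$, which is homologous to $\Delta$. Since $\Delta \cdot \Delta = 2$, we obtain
 \[
  F_n \cdot \Delta = F_0 \cdot \Delta + 2 \eta n w_\rho(\ell_R).
 \]
 The claim follows by setting $d = \eta F_0 \cdot \Delta$.
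\end{proof}

\subsection{An explicit loop}\label{S:explicit}

It remains to find an admissible loop along which $\ell_R$ winds, while $\ell_R \ell_J$ does not. The group of the $(2,5)$-torus knot $T$ is
\[
 \pi_T = \langle m,m' \mid (mm')^2 m = m' (mm')^2 \rangle,
\]
where $m$ and $m'$ are meridians. Its longitude $\ell_T$ is $(mm')^5 m^{-10}$, up to inversion. The representations below are well known \cite{K91}, but we include the short verification.

\begin{lemma}\label{L:torus}
 There exist loops of representations $\sigma,\sigma'$ of $\pi_T$ such that
 \[
  w_\sigma(\ell_T) = \pm 2, \qquad w_{\sigma'}(\ell_T) = 0,
 \]
 and such that $\sigma_t(m) = \sigma'_t(m)$ and $\sigma_t \neq \sigma'_t$ for every $t \in S^1$.
\end{lemma}

\begin{proof}
 Let $\vartheta \in I = [\frac{3\pi}{10},\frac{7\pi}{10}]$ and $v = \bi \cos \alpha + \bj \sin \alpha$. The elements $X = e^{\vartheta \bi}$ and $X' = e^{\vartheta v}$ satisfy
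 \[
  \operatorname{Re}(XX') = \cos 2\vartheta + (1 - \cos \alpha) \sin^2 \vartheta.
 \]
 As $\alpha$ goes from $0$ to $\pi$, this increases from $\cos 2\vartheta \leqslant \cos \frac{3\pi}{5}$ to $1$. So, for $k \in \{ 1,3 \}$, there is a unique angle $\alpha_k(\vartheta) \in [0,\pi)$ for which $\operatorname{Re}(XX') = \cos \frac{k\pi}{5}$. It depends continuously on $\vartheta$, and $\alpha_3$ vanishes on $\partial I$.

 For these angles we have $(XX')^5 = -1$. Let $c \in S^2$ bisect $\bi$ and $v$, so that $X' = cXc^{-1}$ and $c^{-1} = -c$. The element $Y = Xc$ satisfies $Y^2 = -XX'$. Hence $Y^{10} = 1$, and $Y^5 = \pm 1$. It follows that
 \[
  (XX')^2 X = Y^5 c^{-1} = c^{-1} Y^5 = X' (XX')^2.
 \]
 Thus $m \mapsto X$ and $m' \mapsto X'$ define a representation $\sigma^k_\vartheta$. Let $\sigma^0_\vartheta$ be the abelian representation sending both $m$ and $m'$ to $X$. It agrees with $\sigma^3_\vartheta$ for $\vartheta \in \partial I$.

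 Now let $\vartheta(t)$ run through $I$ and back. Define $\sigma_t$ to be $\sigma^3_{\vartheta(t)}$ on the way out and $\sigma^0_{\vartheta(t)}$ on the way back, and set $\sigma'_t = \sigma^1_{\vartheta(t)}$ throughout. The two representations are always different, because
 \[
  \operatorname{Re} \sigma_t(mm') \leqslant \cos \tfrac{3\pi}{5} < \cos \tfrac{\pi}{5} = \operatorname{Re} \sigma'_t(mm').
 \]
 The element $(mm')^5 m^{-10}$ is sent to $1$ by $\sigma^0_\vartheta$. It is sent to $-e^{-10 \vartheta \bi}$ by $\sigma^1_\vartheta$ and $\sigma^3_\vartheta$, and the argument of this number changes by $-4\pi$ along $I$. So it winds $-2$ times along $\sigma$, and $0$ times along $\sigma'$.
\end{proof}

We take $R = T \# (-T)$, with its standard ribbon band. To describe it, put $T$ in $2$-bridge position above a horizontal plane, cut it open where one of its two minima touches the plane, and take the union with its mirror image. Let $\beta$ be the vertical band joining the other minimum to its mirror image. Surgery along $\beta$ gives the double of a trivial $2$-string tangle, which is an unlink. We take for $p$ one of the two points of $R$ on the plane, and we set $J = -T$.

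\begin{theorem}\label{T:main}
 With these choices, the ribbon cobordisms $\Sigma_n$ are all relatively isotopic, and there exists $d \in \Z$ such that $\Sigma_n$ and $\Sigma_{n'}$ can only be $1$-isotopic if
 \[
  |d + 4n| = |d + 4n'|.
 \]
 In particular, the cobordisms $\Sigma_n$ with $n \geqslant |d|$ are pairwise not $1$-isotopic.
\end{theorem}

\begin{proof}
 The first claim is Proposition~\ref{P:isotopic}. The reflection identifies the group of $-T$ with $\pi_T$, preserving the meridian and inverting the longitude. So $\pi$ is the product of three copies of $\pi_T$, amalgamated along $m$. Let $\rho$ be the loop given by $\sigma$ on the summand $T$, by $\sigma'$ on the summand $-T$ of $R$, and by $\sigma$ on $J$. By Lemma~\ref{L:torus},
 \[
  w_\rho(\ell_R) = w_\sigma(\ell_T) - w_{\sigma'}(\ell_T) = \pm 2, \qquad
  w_\rho(\ell_J) = -w_\sigma(\ell_T) = \mp 2.
 \]
 Therefore $\rho$ is untwisted.

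 Let $g \in \pi_T$ be the meridian of the minimum to which $\beta$ is attached. Since $m$ and $g$ are the meridians of the two lower bridges, they generate $\pi_T$. The two entries of the relation of $\beta$ have as meridians the copies of $g$ in the first two summands. If $F(t) \in \Delta$ for some $t \in S^1$, then Equation~\eqref{E:meridian} gives $\sigma_t(g) = \sigma'_t(g)$. This implies $\sigma_t = \sigma'_t$, contradicting Lemma~\ref{L:torus}. So $\rho$ is admissible for $\Sigma_0$.

 By Proposition~\ref{P:computation}, we have $\deg(\Sigma_n,\rho) = |d + 4n|$ for some $d \in \Z$, and Theorem~\ref{T:invariance} completes the proof.
\end{proof}

To obtain the wording of Theorem~\ref{T:B}, append to $\Sigma_n$ the trace of the motion that its outgoing link undergoes during a relative isotopy to $\Sigma_0$. This changes neither the critical points nor the banded unlink, and the resulting cobordisms are isotopic relative to their whole boundary.

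\subsection{Quantum invariants of ribbon disks}\label{S:quantum}

Let us recall the ingredients of \cite[Sections~3.8 \& 4.6]{BDF25}. Let $\calC$ be a unimodular ribbon category with braiding $c$, and fix a trace on an ideal $\calI \subset \calC$. This determines a renormalized Reshetikhin--Turaev invariant $F'_\calC$ of closed ribbon graphs having an edge labeled by an object of $\calI$. A module $\calV \in \calI$ over a ribbon Frobenius algebra has a \textit{band morphism} $\calB$. It is the endomorphism of $\calV^* \otimes \calV$ represented by two antiparallel strands joined by a band. The module is a \textit{banded unlink module} if:
\begin{enumerate}
 \item $(\calB \otimes \id_X) \circ c_{X,\calV^* \otimes \calV} \circ c_{\calV^* \otimes \calV,X} = \calB \otimes \id_X$ for every $X \in \calC$;
 \item the left and right partial traces of $\calB$ are $\id_\calV$ and $\id_{\calV^*}$.
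\end{enumerate}
Let $\Sigma \subset D^4$ be presented by an unlink $U$ and a set of bands $B$. Then $J'_\calC(D^4,\Sigma)$ is the value of $F'_\calC$ on the $0$-framed $\calV$-labeled unlink $U$, with a coupon labeled by $\calB$ inserted for every band.

\begin{theorem}\label{T:quantum}
 If $\calV$ is a banded unlink module, and if all components of the ribbon surface $\Sigma \subset D^4$ are disks, then
 \[
  J'_\calC(D^4,\Sigma) = F'_\calC((\partial \Sigma)_\calV),
 \]
 where $(\partial \Sigma)_\calV$ is the $0$-framed link $\partial \Sigma$ labeled by $\calV$.
\end{theorem}

The proof is given in Appendix~\ref{A:quantum}. Since the two disks of \cite{HS24} have the same boundary, they have the same invariant for every choice of $\calC$ and $\calV$.

\subsection{The role of the incoming boundary}\label{S:scope}

The diffeomorphism $\varphi_n \times \id$ takes $\Sigma_0$ to $\Sigma_n$, but it does not fix level $0$. Theorem~\ref{T:main} can thus be read as follows: the effect on $\Sigma_0$ of a certain motion of $K$ can be undone by an isotopy that keeps $K$ still, but not without creating maxima.

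Gluing a ribbon surface bounded by $K$ below $\Sigma_n$ produces isotopic ribbon surfaces in $D^4$. Our invariant says nothing about these, because their $1$-isotopies need not preserve the level $K$, which carries the loop $\rho$. In particular, Theorem~\ref{T:main} does not decide whether isotopy and $1$-isotopy agree in $D^4$.

\appendix

\section{Proofs}\label{A:proofs}

\subsection{Proof of Lemma~\ref{L:frames}}\label{A:frames}

\begin{proof}[Proof of Lemma~\ref{L:frames}]
 The group of a non-trivial knot is freely indecomposable and not cyclic. By the Kurosh subgroup theorem, $s'(\pi) \subset h s(\pi) h^{-1}$ for some $h \in G$. After replacing $h$ by $h s(\mathrm{pr}(h))^{-1}$, we may assume that $\mathrm{pr}(h) = 1$. For every $a \in \pi$, the element $h^{-1} s'(a) h$ then lies in $s(\pi)$ and projects to $a$. So it equals $s(a)$.

 The elements $q'_0$ and $hq_0$ lie in the same orbit, so $q'_0 = khq_0$ for some $k \in G$. Both have stabilizer $s'(P)$, so $k$ normalizes this non-trivial subgroup of the free factor $s'(\pi)$. Free factors are malnormal, and hence $k \in s'(\pi)$. Projecting to $Q_K$ gives $o = \mathrm{pr}(k) o$. Therefore $k \in s'(P)$, and $q'_0 = hq_0$.
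\end{proof}

\subsection{Proof of Theorem~\ref{T:quantum}}\label{A:quantum}

\begin{proof}[Proof of Theorem~\ref{T:quantum}]
 Let $\Gamma = \partial \Sigma$, with the framing induced by those of $U$ and $B$. This is the $0$-framing, since it extends over the disks. A \textit{chord system} is a finite set of disjoint bands attached to $\Gamma$ compatibly with its orientation and framing. Surgery along a chord system gives a framed link equipped with dual bands. We label this link by $\calV$, insert $\calB$ for every dual band, and apply $F'_\calC$. We call the result the \textit{value} of the chord system.

 The bands dual to $B$, whose cores are the cocores of $B$, form a chord system with value $J'_\calC(D^4,\Sigma)$. It has two properties:
 \begin{enumerate}[label=(\alph*)]
  \item\label{a} every chord has both ends on the same component of $\Gamma$, and no two chords have interleaved ends;
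  \item\label{b} every component of the surgered link has even framing.
 \end{enumerate}
 The first holds because the cocores are disjoint arcs in a union of disks. The second holds because the surgered link is $U$. We will remove the chords one at a time, preserving the value and both properties. This proves the theorem, since the value of the empty system is $F'_\calC(\Gamma_\calV)$.

 Factor $\calB$ as an epimorphism $e : \calV^* \otimes \calV \to \calN$ followed by a monomorphism. The tensor product of $\calC$ is exact, so the first axiom and the naturality of the braiding give
 \[
  c_{X,\calN} \circ c_{\calN,X} \circ (e \otimes \id_X) = e \otimes \id_X.
 \]
 Hence $c_{X,\calN} \circ c_{\calN,X} = \id$ for every $X \in \calC$. Split every coupon according to this factorization, and slide its two halves to the two ends of the chord. The graph becomes the link $\Gamma$ with an $\calN$-labeled edge along every chord. It follows that the value is unchanged when a chord crosses $\Gamma$, another chord, or itself. Such crossing changes also preserve \ref{a} and \ref{b}, because they change the framings of the surgered link by even numbers.

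 By \ref{a}, the ends of some chord cobound an arc of $\Gamma$ that contains no other end. Slide these two ends together along the arc. By crossing changes, we can make the chord short, unknotted, and unlinked from the rest, with some number $k$ of kinks. It then cuts off a small circle of the surgered link with framing $\pm k$. By \ref{b}, the number $k$ is even. A self-crossing change reverses the sign of a kink, so we may assume that $k = 0$.

 The small circle and its dual band now represent a partial trace of $\calB$, which is an identity by the second axiom. So deleting the chord does not change the value. The new surgered link is the old one without the small circle, and therefore \ref{a} and \ref{b} still hold.
\end{proof}

\end{document}
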